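\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\WC}{WC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{introthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Wall-crossing for the refined lattice point count\\ on the moduli space of Klein surfaces}
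\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chidambaram, Garcia-Failde, Giacchetto and Osuga showed that the number of integral metric M\"obius graphs, weighted by non-orientability, is a piecewise quasipolynomial in the boundary lengths. We prove a wall-crossing formula for this count in every genus, in terms of a reflection operator of Liouville type. From it we determine exactly which walls occur, find an explicit product of linear factors dividing each jump, and compute the precise order of differentiability of the refined volumes. On walls involving all the boundaries, the leading singularity is given by a cumulant of the circular $\beta$-ensemble. Finally, the square root of the reflection operator removes all walls at once: it turns the count into quasipolynomials in the squared lengths, as in Norbury's orientable theorem.
\end{abstract}

\maketitle
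\tableofcontents

\section{Introduction}

\subsection{The refined lattice point count and its walls}
Let $g\in\frac12\Z_{\ge0}$ and $n\ge1$ be such that $\chi\coloneqq 2g-2+n$ is positive. Chidambaram, Garcia-Failde, Giacchetto and Osuga \cite{CGGO26} attach to $L\in\Z_{>0}^n$ the \emph{refined lattice point count}
\[
 N_{g,n}(L;b)=\sum_G\frac1{|\Aut(G)|}\sum_\ell\rho_G(\ell;b).
\]
Here $G$ runs over M\"obius graphs (ribbon graphs, orientable or not, with all valencies at least $3$) of genus $g$ with $n$ labelled faces, $\ell$ runs over positive integral edge lengths with perimeters $L$, and $\rho_G$ is their measure of non-orientability. The count is zero when $\sum L_i$ is odd. By a \emph{parity class} we mean a coset of $2\Z^n$ on which $\sum L_i$ is even.

At $b=0$ one gets half of Norbury's count \cite{Nor10}, which on each parity class is a single polynomial in the $L_i^2$. For general $b$, \cite[Theorem~1]{CGGO26} shows that $N_{g,n}$ is a polynomial of degree $6g-6+2n$ on each parity class and each open chamber cut out of $\R_{>0}^n$ by the hyperplanes
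\begin{equation}\label{eq:arr}
 \textstyle\sum_i\epsilon_iL_i=0,\qquad \epsilon\in\{0,\pm1\}^n\setminus\{0\}.
\end{equation}
That theorem does not decide across which hyperplanes the polynomial really changes, or by how much. We answer both questions.

Fix a \emph{facet} $\ff\subset\R_{>0}^n$, that is, a relatively open cell of codimension one of the arrangement \eqref{eq:arr}. It spans a hyperplane $\Delta=0$, where
\[
 \Delta=\sum_{i\in I}L_i-\sum_{j\in J}L_j,\qquad \{1,\dots,n\}=I\sqcup J\sqcup K,\qquad I,J\ne\emptyset .
\]
Put $m=|I|+|J|$, and let $\fc_\pm$ be the chamber adjacent to $\ff$ on which $\pm\Delta>0$. On a given parity class, the \emph{jump} $\WC N_{g,n}$ is the polynomial of $\fc_+$ minus the polynomial of $\fc_-$. Counts of negative genus or with $\chi\le 0$ are set to zero.

\begin{introthm}[Walls and jumps]\label{thm:walls}
The following hold for every facet and every parity class.
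\begin{enumerate}
\item If $K=\emptyset$, there is a polynomial $Q$ of degree at most $2g-1$ in $L$ such that
\[
 \WC N_{g,n}=\binom{\Delta/2+\chi-1}{2\chi-1}\,Q .
\]
Thus the jump vanishes on $\Delta=0,\pm2,\dots,\pm(2\chi-2)$.
\item If $K\ne\emptyset$, the jump is divisible by $\Delta-e$ for every integer $e$ of the parity of $\Delta$ with $|e|\le2m$. If $d\in\{1,2\}$ has the parity of $\Delta$, then for $L\in\fc_+$ with $\Delta=2m+d$,
\begin{equation}\label{eq:first}
 \WC N_{g,n}(L)=2\,d\,(m-1)!\;b\;N_{g-\frac12,|K|+1}(d,L_K).
\end{equation}
\item Let $b\ge-1$ and $b\neq0$. The jump is non-zero if and only if $g\ge1$, or $g=\frac12$ and $|K|\ne1$. In that case it does not vanish identically at the first value of $\Delta$ beyond the range in \textup{(1)} or \textup{(2)}.
\end{enumerate}
\end{introthm}

The range of $b$ in (3) covers all values $\beta=\frac1{1+b}\in(0,\infty]$ other than the orientable one, $\beta=1$. As examples, $Q=\frac12(n-2)!\,b$ in genus $\frac12$, and $Q=\frac14b^2(L_1+L_2-2)$ for $(g,n)=(1,2)$; compare \cite[Table~1]{CGGO26}.

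When $\Delta$ is even on the parity class, the factor $\Delta$ recovers the assertion of \cite[Theorem~1]{CGGO26} that adjacent polynomials agree on the wall. When $\Delta$ is odd, the wall contains no point of the class, and $\Delta$ is absent from our list of factors. This cannot be avoided: Appendix~\ref{app} gives an example with $(g,n)=(2,5)$ where the two polynomials differ on the wall. The continuity assertion must therefore be restricted to the even case. We do not use it.

\subsection{Wall-crossing formula}
Theorem~\ref{thm:walls} comes from an exact formula for the jump. Set
\[
 \alpha=1+b,\qquad c=b/\sqrt\alpha,\qquad \sN_{g,n}=2\alpha^{-g}N_{g,n}.
\]
Then $\sN_{g,n}(L)\in\Q[c]$. Let $\F=\Q[c][p_1,p_2,\dots]$, graded by $\deg p_k=k$. We collect all the counts in the linear functional $\langle\,\cdot\,\rangle\colon\F[[\hbar]]\to\Q[c][[\hbar]]$ with $\langle1\rangle=1$ and cumulants
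\begin{equation}\label{eq:state}
 \langle p_{L_1},\dots,p_{L_n}\rangle^\circ=\frac{L_1}2\,\delta_{n,2}\,\delta_{L_1,L_2}+L_1\cdots L_n\sum_g\hbar^\chi\,\sN_{g,n}(L).
\end{equation}
As usual, $\langle v_1,\dots,v_n\rangle^\circ=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{U\in\pi}\langle\prod_{i\in U}v_i\rangle$, summed over set partitions $\pi$. On $\F$ we have the free field
\[
 A(z)=\sum_{k\in\Z}a_kz^k,\qquad a_k=p_k,\quad a_{-k}=\frac k2\frac{\partial}{\partial p_k}\quad(k>0),\qquad a_0=-\frac c2 .
\]
With $D=z\partial_z$ and $\kappa(z)=z^2/(1-z^2)^2$, define for a field $X$
\begin{equation}\label{eq:Theta}
 \Theta_\pm[X]=X-\hbar\bigl(\kappa\,\no{X^2}\pm c\,D(\kappa X)\bigr).
\end{equation}
We show in Section~\ref{sec:R} that there is a unique operator $\sR=1+O(\hbar)$ on $\F[[\hbar]]$ with
\begin{equation}\label{eq:R}
 \sR\,1=1,\qquad \sR\,\Theta_-[A]=\Theta_+[A]\,\sR .
\end{equation}
We call it the \emph{reflection operator}. The field $\sR A\sR^{-1}$ is computed by the explicit iteration \eqref{eq:iter}.

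\begin{introthm}[Wall-crossing formula]\label{thm:WC}
For every lattice point $L\in\fc_+$,
\[
 L_1\cdots L_n\sum_g\hbar^\chi\,\WC\sN_{g,n}(L)=\bigl\langle v_L,(p_{L_k})_{k\in K}\bigr\rangle^\circ,
 \qquad
 v_L=\sR\,\prod_{j\in J}a_{-L_j}\,\sR^{-1}\prod_{i\in I}p_{L_i}.
\]
\end{introthm}

Here $v_L$ is divisible by $\hbar$ and has degree at most $\Delta-2$. The jump is thus a finite sum of products of counts with smaller $\chi$, in which the boundaries in $I\cup J$ are replaced by boundaries of total length less than $\Delta$.

\subsection{Volumes and the circular \texorpdfstring{$\beta$}{beta}-ensemble}
On each chamber, the refined volume $V_{g,n}$ of \cite{CGGO26} is $2^{\chi-1}$ times the part of $N_{g,n}$ of degree $6g-6+2n$, whatever the parity class. Its singularities are described by a different matrix model from the Gaussian one behind $N_{g,n}$.

For $b>-1$, take $M$ random points on the circle with density proportional to $\prod_{r<s}|e^{\mathrm i\theta_r}-e^{\mathrm i\theta_s}|^{2/\alpha}$, and let $\tr_k=\sum_re^{\mathrm ik\theta_r}$. For non-zero integers $x_1,\dots,x_n$ of sum zero and large $M$, the joint cumulant of $\tr_{x_1},\dots,\tr_{x_n}$ has an expansion
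\begin{equation}\label{eq:CbE}
 \alpha|x_1|\,\delta_{n,2}+\alpha^{n-1}\sum_{g\ge1/2}(-M)^{-\chi}\,C_{g,n}(x;b),
\end{equation}
with $C_{g,n}$ polynomial in $b$. Given a facet, put $x_i=L_i$ for $i\in I$ and $x_j=-L_j$ for $j\in J$. If $K=\emptyset$, then $C_{g,n}$ is a polynomial of degree $\chi+1$ on $\ff$, and we write its top-degree part as $L_1\cdots L_n\,S_{g,n}(L;b)$. These facts are proved in Section~\ref{sec:jumps}. For instance,
\[
 S_{\frac12,n}=(n-2)!\,b,\qquad S_{1,2}=b^2L_1,\qquad S_{\frac32,2}=b\bigl(b^2+\tfrac{1+b}6\bigr)L_1^2 .
\]

\begin{introthm}[Sharp regularity of the volumes]\label{thm:vol}
Let $g\ge\frac12$ and $(g,|K|)\neq(\frac12,1)$. Then
\[
 \WC V_{g,n}=
 \begin{dcases}
 \frac{S_{g,n}(L;b)}{2^{\chi+1}}\,\frac{\Delta^{2\chi-1}}{(2\chi-1)!}+O(\Delta^{2\chi}) &\text{if }K=\emptyset,\\
 \frac{(m-1)!\,b}{2^{m-1}}\,V_{g-\frac12,|K|+1}(0,L_K)\,\frac{\Delta^{2m+1}}{(2m+1)!}+O(\Delta^{2m+2}) &\text{if }K\neq\emptyset.
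 \end{dcases}
\]
For $b\ge-1$, $b\ne0$, the leading coefficient vanishes nowhere on $\ff$. For these $b$, and for all $g\ge\frac12$ and $n\ge2$, the volume $V_{g,n}$ is of class $C^r$ but not $C^{r+1}$ on $\R^n_{>0}$, where
\[
 r=4g-2\ \text{ if }n=2,\qquad r=2\ \text{ if }(g,n)=(\tfrac12,3),\qquad r=4\ \text{ otherwise.}
\]
\end{introthm}

\subsection{Removing the walls}
The operator $\sR^{1/2}$ is defined by the binomial series. It restores Norbury's polynomiality for every $b$.

\begin{introthm}[Even quasipolynomials]\label{thm:even}
The cumulants of the functional $v\mapsto\langle\sR^{1/2}v\rangle$ have the form \eqref{eq:state}, with $\sN_{g,n}$ replaced by $2\alpha^{-g}\widehat N_{g,n}$. On each parity class, $\widehat N_{g,n}$ is a single polynomial in $L_1^2,\dots,L_n^2$, of degree at most $3g-3+n$ and with coefficients in $\Q[b]$. At $b=0$ it equals $N_{g,n}$.
\end{introthm}

For example, $\widehat N_{\frac12,2}=-\frac b4$ and $\widehat N_{1,1}=\frac1{96}\bigl((1+b)(L_1^2-4)+b^2(5L_1^2+4)\bigr)$. Applying $\sR^{-1/2}$ recovers the counts $N_{g,n}$ in all chambers from these polynomials.

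\subsection{Refined topological recursion, Liouville reflection, and physics}
The walls correspond to the poles along $z_iz_j=1$ of the correlators of refined topological recursion \cite{KO23}. In non-orientable topological gravity they appear as step functions in the Airy volumes. At $b=1$ many of these volumes were computed in \cite{WTHUR24,DEHR25}, where those with two boundaries are compared with the bulk form factor of random matrices. For general $\beta$, denominators $(z_i+z_j)^{2g+2}$ for the Airy resolvents are given in \cite{WLDUR25}; for $n=2$ this is the Laplace transform counterpart of the divisibility of $\WC V_{g,2}$ by $\Delta^{4g-1}$. Up to normalisation, the $S_{g,2}$ are the coefficients of the structure function studied in \cite{FJM01,WF15}.

Our method combines several known ideas. For constant $\kappa$, \eqref{eq:R} is the Liouville reflection operator \cite{ZZ96}, or Maulik--Okounkov $R$-matrix \cite{MO19}. Identities relating a correlator to its image under an involution occur in the quartic Kontsevich model \cite{HW21}. Jumps are turned into Laurent coefficients by Paradan's formula, which we take from \cite{DPV10}. The commutation argument of Lemma~\ref{lem:v} follows Johnson's treatment of double Hurwitz numbers \cite{Joh15}. From \cite{CGGO26} we use polynomiality on open chambers, the relation between counts and volumes, and the recursions for both.

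Two questions remain open. We have no intersection-theoretic formula for $\widehat N_{g,n}$. Also, for $b\notin[-1,\infty)$ our results give Theorem~\ref{thm:walls}(3) only outside a finite set of values depending on $(g,n)$, which we do not determine.

\section{Generating functions and the loop equation}\label{sec:gen}

\subsection{The recursion}
In our normalisation, \cite[Theorem~2]{CGGO26} states that for $\chi>1$ and $\sum L_i$ even,
\begin{equation}\label{eq:rec}
\begin{split}
 2L_1\sN_{g,n}(L)={}&\sum_{j\ge2}\sum_{k>0}k\bigl([L_1+L_j-k]_++[L_1-L_j-k]_+-[L_j-L_1-k]_+\bigr)\sN_{g,n-1}(k,L'\setminus L_j)\\
 &+c\,(L_1-1)\sum_{k>0}k\,[L_1-k]_+\,\sN_{g-\frac12,n}(k,L')\\
 &+\sum_{k,l>0}kl\,[L_1-k-l]_+\Bigl(\sN_{g-1,n+1}(k,l,L')+\sum\sN_{g_1,1+|U_1|}(k,L_{U_1})\,\sN_{g_2,1+|U_2|}(l,L_{U_2})\Bigr).
\end{split}
\end{equation}
Here $[x]_+=\max(x,0)$, $L'=(L_2,\dots,L_n)$, and the last sum is over $g_1+g_2=g$ and $U_1\sqcup U_2=\{2,\dots,n\}$. The initial values, for $\sum L_i$ even, are
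\[
 \sN_{0,3}=1,\qquad \sN_{\frac12,2}=\tfrac c2\bigl(\max(L_1,L_2)-1\bigr),\qquad \sN_{1,1}=\tfrac1{48}\bigl(L_1^2-4+c^2(5L_1^2-12L_1+4)\bigr).
\]
In particular, $\sN_{g,n}$ involves only the powers $c^{2g},c^{2g-2},\dots$ of $c$.

Let $w_{g,n}=\sum_L\sN_{g,n}(L)\prod_iL_iz_i^{L_i}$, and write $z=z_1$ and $z'=(z_2,\dots,z_n)$. Since $\kappa=\sum_{k>0\text{ even}}\frac k2z^k$, the recursion becomes
\begin{equation}\label{eq:recw}
 w_{g,n}=\sum_{j\ge2}R_j+c\,(D_z-1)\bigl(\kappa\,w_{g-\frac12,n}\bigr)+\kappa\,\Bigl(w_{g-1,n+1}(z,z,z')+\sum w_{g_1,1+|U_1|}(z,z_{U_1})\,w_{g_2,1+|U_2|}(z,z_{U_2})\Bigr),
\end{equation}
where only types with $\chi>0$ occur. To describe $R_j$, put $u=z_j$ and $\Psi(z)=\kappa(z)w_{g,n-1}(z,z'\setminus z_j)=\sum_{k>0}\psi_kz^k$, and extend $\psi$ by $\psi_{-k}=-\psi_k$. Then
\begin{equation}\label{eq:Rj}
 R_j=\sum_{k,l>0}l\,(\psi_{k+l}+\psi_{k-l})z^ku^l
 =D_u\Bigl(u\,\frac{\Psi(z)-\Psi(u)}{z-u}-\Psi(u)+\frac{zu}{1-zu}\bigl(\Psi(z)-\Psi(u)\bigr)\Bigr).
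\end{equation}

\begin{lemma}\label{lem:ring}
For $\chi>0$, $w_{g,n}$ lies in the $\Q[c]$-algebra $\mathcal P$ generated by the $(1-z_iz_j)^{-1}$ with $i\le j$.
\end{lemma}

\begin{proof}
The algebra $\mathcal P$ contains $\kappa$, and is stable under the $D_{z_i}$ and under identifying variables. It is also stable under $\Psi\mapsto u(\Psi(z)-\Psi(u))/(z-u)$. To see this, replace the occurrences of $z$ by $u$ one at a time and use, for any variable $v$ (possibly $z$ or $u$),
\[
 \frac u{z-u}\Bigl(\frac1{1-zv}-\frac1{1-uv}\Bigr)=\frac1{1-zv}\,\frac{uv}{1-uv}.
\]
By \eqref{eq:recw} and \eqref{eq:Rj} it remains to treat $\chi=1$. In types $(0,3)$ and $(\frac12,2)$ the measure of non-orientability is constant, equal to $1$ and $b$. Each graph then contributes to $\sum_L \sN_{g,n}(L)z^L$ a multiple of a product of factors $z_iz_j/(1-z_iz_j)$, one per edge. Finally, $w_{1,1}$ is a polynomial in $D$ applied to $(1-z^2)^{-1}$.
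\end{proof}

\subsection{The loop equation}
Let $B(z,u)=zu/(z-u)^2$, and introduce the unstable terms
\[
 w_{0,1}=0,\qquad w_{\frac12,1}=-\tfrac c2,\qquad w_{0,2}(z,u)=\tfrac12\bigl(B(z,u)+B(1/z,u)\bigr).
\]
We read $w_{0,2}(z,z)$ as $\frac12B(1/z,z)=\frac12\kappa(z)$. Call a rational function \emph{invariant} if it is unchanged by $z\mapsto1/z$. The functions $\kappa$ and $w_{0,2}$ are invariant, and so is $\sum_{k>0}k^r(\pm z)^k$ for odd $r$. For even $r$ the latter changes sign, up to a constant if $r=0$.

\begin{lemma}\label{lem:loop}
For $\chi\ge0$, and with the unstable terms now included, the following function is invariant:
\begin{equation}\label{eq:loop}
 w_{g,n}-c\,D_z\bigl(\kappa\,w_{g-\frac12,n}\bigr)-\kappa\,\Bigl(w_{g-1,n+1}(z,z,z')+\sum w_{g_1,1+|U_1|}(z,z_{U_1})\,w_{g_2,1+|U_2|}(z,z_{U_2})\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi>1$. Formula \eqref{eq:Rj} can be rewritten as
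\[
 R_j=2\,w_{0,2}(z,u)\,\Psi(z)-D_u\,\frac{(1-u^2)\,\Psi(u)}{1+u^2-u(z+1/z)} .
\]
The first term, and the term $-c\kappa w_{g-1/2,n}$ of \eqref{eq:recw}, are exactly the unstable products in \eqref{eq:loop}. So \eqref{eq:loop} is the sum over $j$ of the second terms, which are invariant.

The case $\chi=0$ is clear. For $\chi=1$ the last summand of \eqref{eq:loop} is invariant, and we examine the first two. The function $w_{0,3}$ is invariant. In $w_{1,1}+\frac{c^2}2D\kappa$ the coefficient of $z^k$ contains only odd powers of $k$. The coefficient of $u^l$ in $w_{1/2,2}-cD_z(\kappa w_{0,2})$ is
\[
 \frac{cl}2\sum_{k\in l+2\Z}\Bigl(\tfrac12|k|\,[\,l-|k|\,]_+-[k]_+\Bigr)z^k ,
\]
which is invariant as well.
\end{proof}

\section{The reflection operator}\label{sec:R}

In this section we construct $\sR$ and show that it implements $z\mapsto1/z$ in correlators. All statements are understood order by order in $\hbar$.

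\subsection{Local fields}
A \emph{field} is a series $X(z)=\sum_kX_kz^k$ of operators on $\F$ such that $X(z)v$ is a Laurent series for each $v$. The normally ordered product is $\no{XY}=X_{\ge0}Y+YX_{<0}$, where the subscripts select powers of $z$. A field is \emph{Heisenberg} if $[X_k,X_l]=\frac l2\delta_{k+l,0}$, as is the case for $A$. A \emph{local field} is a normally ordered polynomial in the $D^jA$ whose coefficients are polynomials in $c$ and the $D^j\kappa$. We treat these as formal symbols. The \emph{weight} of a monomial is the number of $A$'s plus the number of $D$'s. Its \emph{level} is the number of $A$'s plus the power of $c$.

By Wick's theorem \cite[\S3.3]{Kac98}, a product $X(u)Y(z)$ of local fields is a finite sum over contractions. A contraction replaces $D^iA(u)$ and $D^jA(z)$ by $\frac12D_u^iD_z^jB(u,z)$. Substitute $u=ze^t$, so that $B=1/(4\sinh^2\frac t2)$, and expand in $t$. We get a Laurent series $X(ze^t)Y(z)$ whose coefficients are local fields, and
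\begin{equation}\label{eq:ope}
 \no{XY}=\Res_{t=0}\frac{X(ze^t)Y(z)}{1-e^{-t}}\,dt,\qquad
 [X_k,Y_l]=[z^{k+l}]\Res_{t=0}e^{-kt}X(ze^t)Y(z)\,dt .
\end{equation}
The contraction above removes weight $i+j+2$ and has a pole of that order in $t$. Hence, for monomials $X$ and $Y$, the coefficient of $t^s$ in $X(ze^t)Y(z)$ has weight at most $\operatorname{wt}X+\operatorname{wt}Y+s$. Each contraction also lowers the level by $2$.

We call a series $X=A+\sum_{r\ge1}\hbar^rX^{(r)}$ of local fields \emph{admissible} if every monomial of $X^{(r)}$ has degree $r$ in $\kappa$, weight at most $r+1$, and level in $r+1-2\Z_{\ge0}$.

We shall also need the \emph{flat model}, in which $\kappa$ is replaced by $1$ and $a_0$ by $0$.

\subsection{Construction}
\begin{proposition}\label{prop:tilde}
There is a unique field $\tilde A=\sum_k\tilde a_kz^k$ with $\Theta_-[\tilde A]=\Theta_+[A]$. It is admissible and Heisenberg. For $r\ge1$,
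\begin{equation}\label{eq:top}
 \tilde A^{(r)}=-\frac cr\,D\,\no{(2\kappa A)^r}+(\text{terms of degree}<r\text{ in }A).
\end{equation}
The same holds in the flat model.
\end{proposition}

\begin{proof}
In terms of $Y=\tilde A-A$, the equation reads
\begin{equation}\label{eq:iter}
 Y=\hbar\kappa\bigl(\no{AY}+\no{YA}+\no{YY}\bigr)-c\hbar\,D\bigl(\kappa(2A+Y)\bigr).
\end{equation}
It has a unique solution, which is admissible by \eqref{eq:ope} and induction. We have $\tilde A^{(1)}=-cD(2\kappa A)$. By induction, $\tilde A^{(r+1)}$ has degree $r+1$ in $A$, and its top part is $2\kappa A$ times that of $\tilde A^{(r)}$. This gives \eqref{eq:top}.

For the Heisenberg relations, put $f_\pm=\frac12\bigl(\pm c\,D\log\kappa-(\hbar\kappa)^{-1}\bigr)$ and
\[
 T_\pm[X]=\no{(X+f_\pm)^2}\pm c\,D(X+f_\pm)=-\frac{\Theta_\pm[X]}{\hbar\kappa}+f_\pm^2\pm c\,Df_\pm .
\]
The scalar $f_\pm^2\pm cDf_\pm$ is the same for both signs, so $T_-[\tilde A]=T_+[A]$. If $X$ is Heisenberg, so is $X+f_\pm$. The standard free-field computation then shows that, for either sign, the modes of $T_\pm[X]$ satisfy
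\begin{equation}\label{eq:vir}
 [T_k,T_l]=(l-k)T_{k+l}+\Bigl(\frac{l^3-l}{12}-\frac{c^2l^3}2\Bigr)\delta_{k+l,0}.
\end{equation}
Suppose that $\tilde A$ is Heisenberg modulo $\hbar^r$, which is true for $r=1$. Let $\hbar^rE(u,z)$ be the leading error in $[\tilde A(u),\tilde A(z)]$. Apart from scalars, the only term of $T_-[\tilde A]$ with a negative power of $\hbar$ is $-\tilde A/(\hbar\kappa)$. So the same computation gives \eqref{eq:vir} for $T_-[\tilde A]$, up to the error
\[
 \hbar^{r-2}\frac{E(u,z)}{\kappa(u)\kappa(z)}+O(\hbar^{r-1}).
\]
But $T_-[\tilde A]=T_+[A]$ satisfies \eqref{eq:vir} exactly. Hence $E=0$, and we conclude by induction on $r$.
\end{proof}

Since $D^j\kappa=O(z^2)$, admissibility gives a bound that we use repeatedly:
\begin{equation}\label{eq:deg}
 \text{the coefficient of $\hbar^r$ in $\tilde a_k$ raises degrees in $\F$ by at most $k-2r$.}
\end{equation}
Thus $\tilde a_k1=a_k1$ for $k\le0$. By the Heisenberg relations, the operator $\sR\colon p_{k_1}\cdots p_{k_s}\mapsto\tilde a_{k_1}\cdots\tilde a_{k_s}1$ satisfies $\sR A\sR^{-1}=\tilde A$, and hence \eqref{eq:R}. It is the only solution, because the modes of $\Theta_-[A]=A+O(\hbar)$ generate $\F[[\hbar]]$ from $1$.

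In the flat model $\tilde a_k$ is homogeneous of degree $k$. The scalar $\lambda=\tilde a_01$ satisfies $\lambda-\hbar\lambda^2=0$, so $\lambda=0$. The same construction then gives $\tilde a_0=0$.

\subsection{Reflection of correlators}\label{ssec:corr}
For local fields $X_i$, write $\langle X_1(z_1)\cdots X_n(z_n)\rangle$ for the value of \eqref{eq:state} on $X_1(z_1)\cdots X_n(z_n)1$. By Wick's theorem it is a sum over the partitions into \emph{blocks} of the factors $D^jA$ of all the $X_i$. A block of size $s$ contributes the corresponding derivative of $\sum_g\hbar^{2g-2+s}w_{g,s}$, unstable terms included. The term $\frac12B(z,u)$ of $w_{0,2}$ is omitted when both factors belong to the same $X_i$.

The correlator is therefore the expansion, in the region $1\gg|z_1|\gg\dots\gg|z_n|$, of a rational function that does not depend on the order of the fields. Its poles lie on $z_i=z_j$ and $z_iz_j=1$. The connected correlator of $n$ copies of $A$ is $\sum_g\hbar^\chi w_{g,n}$.

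Write $X\sim Y$ if, for every $s\ge0$, we have the identity of rational functions
\[
 \langle X(1/z)A(u_1)\cdots A(u_s)\rangle=\langle Y(z)A(u_1)\cdots A(u_s)\rangle .
\]
The identity then holds with arbitrary local fields in place of the $A(u_i)$. Indeed, these are obtained by subtracting contractions, differentiating, and restricting to diagonals.

\begin{proposition}\label{prop:mirror}
For $s\in\Q$, the field $A_s=\sR^sA\sR^{-s}$ is admissible and Heisenberg, and $A_s\sim A_{1-s}$. In particular $A\sim\tilde A$.
\end{proposition}

\begin{proof}
Conjugation preserves the Heisenberg relations. The field $A_{s+1}$ is obtained from $A_s$ by substituting $\tilde A$ for $A$ in nested normally ordered products, so $A_s$ is admissible for integers $s\ge0$. The coefficient of $\hbar^r$ in $A_s$ is a polynomial in $s$ of degree at most $r$. By interpolation every $A_s$ is admissible, and it suffices to prove $A_s\sim A_{1-s}$ for integers $s\ge0$.

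Let $X,Y$ be admissible Heisenberg fields with $X\sim Y$ modulo $\hbar^r$. Then $\kappa X\sim\kappa Y$ and $DX\sim-DY$ modulo $\hbar^r$. Also $\no{X^2}\sim\no{Y^2}$ modulo $\hbar^r$, because
\[
 \no{X^2}(z)=\lim_{u\to z}\bigl(X(u)X(z)-\tfrac12B(u,z)\bigr)\qquad\text{and}\qquad B(1/u,1/z)=B(u,z).
\]
By \eqref{eq:Theta} and induction on $r$, for either choice of sign,
\[
 X\sim Y\iff\Theta_\pm[X]\sim\Theta_\mp[Y].
\]

The functions \eqref{eq:loop} are the coefficients of the connected correlators of $\Theta_+[A]$ with copies of $A$. So Lemma~\ref{lem:loop} gives $\Theta_+[A]\sim\Theta_+[A]=\Theta_-[A_1]$, whence $A_0\sim A_1$. Conjugating by $\sR^s$ gives $\Theta_-[A_{s+1}]=\Theta_+[A_s]$ for all $s$. If $A_s\sim A_{1-s}$, then
\[
 \Theta_-[A_{s+1}]=\Theta_+[A_s]\sim\Theta_-[A_{1-s}]=\Theta_+[A_{-s}],
\]
and so $A_{s+1}\sim A_{-s}$.
\end{proof}

\section{The wall-crossing formula}\label{sec:WC}

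We first express the jump as a coefficient of $w_{g,n}$ in a different Laurent expansion. We then compute that expansion using Proposition~\ref{prop:mirror}. For $U\subset I\cup J$ put $x_U=\sum_{i\in U}x_i$. Every linear form in \eqref{eq:arr} other than $\pm\Delta$ has a constant non-zero sign on $\fc_-\cup\ff\cup\fc_+$. Since $\Delta=0$ on $\ff$, it follows that
\begin{equation}\label{eq:neg}
 \text{any partition of $I\cup J$ into two or more parts has a part $U$ with $x_U<0$ on $\ff\cup\fc_+$.}
\end{equation}

\subsection{Jumps as Laurent coefficients}
For $w\in\mathcal P$, let $\iota_+w$ be its expansion in the region
\begin{equation}\label{eq:region}
 1\gg|z_k|\gg|1/z_j|\gg|z_i|\qquad(i\in I,\ j\in J,\ k\in K),
\end{equation}
and define $\iota_-w$ by exchanging $I$ and $J$. Thus, for $\gamma=e_r+e_s$, the map $\iota_\pm$ sends $(1-z^\gamma)^{-1}$ to $\sum_{l\ge0}z^{l\gamma}$ if $\pm\Delta(\gamma)\ge0$, and to $-\sum_{l>0}z^{-l\gamma}$ otherwise.

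\begin{lemma}\label{lem:paradan}
The Taylor coefficients of $w\in\mathcal P$ are quasipolynomial on each chamber. At a lattice point $L\in\fc_-\cup\ff\cup\fc_+$, their jump across $\ff$ equals $[z^L](\iota_+w-\iota_-w)$.
\end{lemma}

\begin{proof}
We may take $w=\prod_{\gamma\in\Phi}(1-z^\gamma)^{-1}$, where $\Phi$ is a list of vectors $e_r+e_s$. Let $P_\Phi$ and $P^\pm_\Phi$ be the coefficient functions of the Taylor series and of $\iota_\pm w$. Put $H=\{\Delta=0\}$, $\Phi_0=\Phi\cap H$ and $\Phi_1=\Phi\setminus H$, so that $P_\Phi^\pm=P^\pm_{\Phi_1}*P_{\Phi_0}$.

We recall two results from \cite[\S3]{DPV10}. A \emph{tope} of a spanning list is a component of the complement of the hyperplanes spanned by its sublists. First, the partition function of the list is quasipolynomial on each tope. Second (Paradan's formula), if $\Phi$ spans $\R^n$ and $\Phi_0$ spans $H$, the jump of $P_\Phi$ across $\ff$ is
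\[
 (P^+_{\Phi_1}-P^-_{\Phi_1})*q .
\]
Here $q$ is the quasipolynomial on $H\cap\Z^n$ that agrees with $P_{\Phi_0}$ on the tope of $\Phi_0$ containing $\ff$.

View the vectors $e_r+e_s$ as edges of a graph. A set of them fails to span $\R^n$ only if the graph has a bipartite component, and it then lies in a hyperplane \eqref{eq:arr}. This gives the first claim. The vectors lying in $H$ join $I$ to $J$, or $K$ to $K$. So any proper subspace of $H$ that they span lies in the kernel of a form
\begin{equation}\label{eq:forms}
 x_U\quad(\emptyset\ne U\subsetneq I\cup J)\qquad\text{or}\qquad\textstyle\lambda=\sum_{k\in K}\epsilon_kL_k\quad(\epsilon\in\{0,\pm1\}^K\setminus\{0\}).
\end{equation}

Let $L^*\in H$ be a point at which $(P^+_{\Phi_1}*P_{\Phi_0})(L)$ evaluates $P_{\Phi_0}$. Then $L-L^*$ is a sum of vectors $e_i+e_{i'}$, $e_i+e_k$, $-e_j-e_{j'}$ and $-e_j-e_k$. On each of these, $0\le x_U\le\Delta$ and $|\lambda|\le\Delta$. Therefore
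\[
 (x_U-\Delta)(L)\le x_U(L^*)\le x_U(L),\qquad(\lambda-\Delta)(L)\le\lambda(L^*)\le(\lambda+\Delta)(L).
\]
The four bounds are forms of \eqref{eq:arr} other than $\pm\Delta$. Hence every form \eqref{eq:forms} has the same non-zero sign at $L^*$ as on $\ff$. The same is true for $P^-_{\Phi_1}$, by symmetry.

In the spanning case this gives $q(L^*)=P_{\Phi_0}(L^*)$, as required. If $\Phi_0$ does not span $H$, it gives $P_{\Phi_0}(L^*)=0$, and there is no jump either. If $\Phi_1=\emptyset$, both sides again vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:WC}}
Let $L\in\ff\cup\fc_+$ be a lattice point, and note that $v_L=\prod_J\tilde a_{-L_j}\prod_Ip_{L_i}$. By Proposition~\ref{prop:mirror}, as rational functions,
\[
 \bigl\langle A(z_1)\cdots A(z_n)\bigr\rangle=\Bigl\langle\prod_{k\in K}A(z_k)\prod_{j\in J}\tilde A(1/z_j)\prod_{i\in I}A(z_i)\Bigr\rangle .
\]
The order of the operators on the right corresponds to the region \eqref{eq:region}, with any fixed order inside $I$, $J$ and $K$. In this expansion the coefficient of $z^L$ is $\langle v_L\prod_Kp_{L_k}\rangle$. The same holds for every subset of the variables.

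Now take the connected part, which is a sum over set partitions of $\{1,\dots,n\}$. A partition that splits $I\cup J$ contributes zero, by \eqref{eq:neg} and \eqref{eq:deg}. The other partitions add up to a cumulant in which $v_L$ is a single entry. Thus, for $\chi>0$,
\begin{equation}\label{eq:plus}
 [z^L]\,\iota_+w_{g,n}=[\hbar^\chi]\,\bigl\langle v_L,(p_{L_k})_{k\in K}\bigr\rangle^\circ\qquad(L\in\ff\cup\fc_+).
\end{equation}
For $L\in\fc_+$ we have $[z^L]\iota_-w_{g,n}=0$, because $\iota_-w_{g,n}$ is supported in $\Delta\le0$. Also $v_L=O(\hbar)$ there, because the lengths are distinct. Lemmas~\ref{lem:ring} and \ref{lem:paradan} complete the proof. \qed

\section{Properties of the jumps}\label{sec:jumps}

In this section we prove Theorems~\ref{thm:walls} and \ref{thm:vol}. The main step is to describe $v_L$.

\subsection{Locality}
\begin{lemma}\label{lem:v}
There are local fields $O_r$, depending polynomially on $(x_i)_{i\in I\cup J}$, such that
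\[
 v_L=\sum_{r\ge0}\hbar^r\,[z^\Delta]\,O_r(z)\,1
\]
for all lattice points $L\in\ff\cup\fc_+$. The same expressions $O_r$ serve in the flat model. They have the following properties.
\begin{enumerate}
\item $O_r$ has degree at most $r+1$ in $x$. Its part of degree $r+1$ is $h_r(x)\kappa^r$, for some $h_r\in\Q[c][x]$.
\item Modulo scalars and $O(\hbar^{m+1})$, we have $v_L\equiv2c\,(m-1)!\,\hbar^m\prod_{i\in I\cup J}L_i\cdot[z^\Delta]\,\kappa^mA(z)\,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a word $Y_1\cdots Y_s1$ whose letters are nested commutators of the $m$ modes in $v_L$, indexed by the parts of a partition of $I\cup J$. If $s\ge2$, one letter annihilates $1$, by \eqref{eq:neg} and \eqref{eq:deg}. Commuting it to the right leaves a sum of words of length $s-1$. The choices made depend only on $\ff$. So $v_L$ is a fixed sum of nested commutators of all $m$ modes, applied to $1$.

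By \eqref{eq:ope}, this sum has the stated form, and $O_r$ has degree $r$ in $\kappa$. Give each $x_i$ weight $1$. At order $\hbar^r$ the $m$ fields have total weight at most $r+m$, and each of the $m-1$ commutators lowers this bound by $1$. So $O_r$ has weight at most $r+1$, which proves (1).

For (2), fix the order in $\hbar$ of each $\tilde a_{-L_j}$; the reduction above applies to each choice separately. The term of order $\hbar^0$ is a scalar. Otherwise, let $e\ge1$ of the orders be positive, with sum $r$. Each commutator involves a contraction, so by \eqref{eq:top} the degree in $A$ is at most
\[
 r+(m-e)-2(m-1)=r-m+2-e .
\]
For $r\le m$, a non-scalar term thus requires $r=m$ and $e=1$, and comes from the top part of \eqref{eq:top}.

If $|J|\ge2$, then $L_i\neq L_j$ for $i\in I$ and $j\in J$, so the mode of positive order must be the rightmost one, say $\tilde a_{-l}$. The word then equals the commutator of this mode with all the other $m-1$ modes, applied to $1$. Indeed, a term in which some $p_{L_i}$ is not commuted vanishes, as $x_{I'\cup J}<0$ for $I'\subsetneq I$. The top part of $[\hbar^m]\tilde a_{-l}$ is $\frac{cl}m[z^{-l}]\no{(2\kappa A)^m}$, and the commutator with the mode labelled $i$ acts on it as $\frac12L_iz^{-x_i}\partial/\partial A$. This gives (2).
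\end{proof}

\subsection{Zeros: a proof of Theorem~\ref{thm:walls}(1) and (2)}
For an integer $e\ge0$ of the parity of $\Delta$, the points of the parity class in $(\ff\cup\fc_+)\cap\{\Delta=e\}$ are Zariski dense in $\{\Delta=e\}$. By Lemma~\ref{lem:paradan}, and the symmetry between $I$ and $J$, it suffices to show that \eqref{eq:plus} vanishes at these points for $e$ in the stated range.

Let $K=\emptyset$. A M\"obius graph of type $(g,n)$ has more than $\chi$ edges, so $N_{g,n}(L)=0$ unless $\sum L_i>2\chi$. Hence, for $s\ge1$, the coefficient $[\hbar^s]\langle\,\cdot\,\rangle$ vanishes on polynomials of degree at most $2s$. By \eqref{eq:deg}, $[\hbar^r]v_L$ has degree at most $\Delta-2r$. It follows that $[\hbar^\chi]\langle v_L\rangle=0$ for $0\le\Delta<2\chi$. This gives $2\chi-1$ linear factors, and the quotient $Q$ has degree at most $6g-6+2n-(2\chi-1)=2g-1$. For $\Delta=2\chi$ only $r=\chi$ contributes, so that
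\begin{equation}\label{eq:Q}
 L_1\cdots L_n\,Q=\tfrac12\alpha^g\,[z^{2\chi}]\,O_\chi(z)1\qquad\text{on }\Delta=2\chi .
\end{equation}

Let $K\ne\emptyset$. The cumulant \eqref{eq:plus} then depends on $v_L$ only modulo scalars. For $\Delta\le2m+2$, the terms of $v_L$ of order $r>m$ are scalars by \eqref{eq:deg}. So Lemma~\ref{lem:v}(2) gives $v_L\equiv0$ for $\Delta\le2m$, and
\[
 v_L\equiv2c\,(m-1)!\,\hbar^m\,p_d\prod_{i\in I\cup J}L_i\qquad\text{for }\Delta=2m+d,\quad d\in\{1,2\}.
\]
On $\fc_+$ we have $L_k>\Delta$ for $k\in K$, so the first term of \eqref{eq:state} does not contribute. We obtain \eqref{eq:first}. \qed

\subsection{The circular ensemble}
We now identify the polynomials $h_r$ by passing to the flat model. The loop equations used below are standard; see \cite{WF15}.

\begin{proposition}\label{prop:CbE}
The expansion \eqref{eq:CbE} holds, with $C_{g,n}$ polynomial in $b$. If $K=\emptyset$ and $L\in\ff$, then $\alpha^{-g}C_{g,n}(x)$ is the coefficient of $\hbar^\chi$ in the scalar $v_L$ of the flat model. Moreover, for $g\ge\frac12$, $b\ge-1$ and $b\ne0$,
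\begin{equation}\label{eq:lower}
 b^{-2g}\,C_{g,n}(x;b)\ge(n-2)!\,\max_i|x_i|^{2g-1}\prod_i|x_i| .
\end{equation}
\end{proposition}

\begin{proof}
Introduce variables $y_l$ for $l\in\Z\setminus\{0\}$, and put $\partial_l=\partial/\partial y_l$. Fix $k>0$, and let $\sum'$ denote a sum over positive $i,j$ with $i+j=k$. Set $\hbar=-\sqrt\alpha/M$ and $Z=\mathbb E\exp(\sum_ly_l\tr_l/\sqrt\alpha)$. Integrate by parts along $\sum_re^{\mathrm ik\theta_r}\partial_{\theta_r}$. With $\zeta_r=e^{\mathrm i\theta_r}$ one has $\sum_{r\ne s}\zeta_r^k\frac{\zeta_r+\zeta_s}{\zeta_r-\zeta_s}=(M-k)\tr_k+\sum'\tr_i\tr_j$, and so
\[
 (\partial_k-ky_{-k})Z=\hbar\Bigl(ck\,\partial_k+{\sum}'\partial_i\partial_j+\sum_{l\ne-k}l\,y_l\,\partial_{k+l}\Bigr)Z .
\]
The finitely many moments with $\sum x_i=0$ and $\sum|x_i|$ below a given bound therefore satisfy a closed linear system. It is unitriangular at $\hbar=0$, so they are given by convergent power series in $\hbar$ for large $M$.

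In the flat model, let $Z^\flat$ be the degree-zero part, in $\F$, of $\exp(\sum_{l>0}y_{-l}\tilde a_{-l})\exp(\sum_{l>0}y_lp_l)$. Insert the $k$-th mode of $\Theta_+[A]=\Theta_-[\tilde A]$ between the two exponentials. For $l>0$, the modes $a_l$ and $a_{-l}$ act to the right as $\partial_l$ and $\frac l2y_l$. The modes $\tilde a_{-l}$ and $\tilde a_l$ act to the left as $\partial_{-l}$ and $\frac l2y_{-l}$. Hence
\[
 \Bigl(\partial_k-\frac k2y_{-k}\Bigr)Z^\flat=\hbar\Bigl(ck\,\partial_k+\frac{ck^2}2y_{-k}+{\sum}'\bigl(\partial_i\partial_j-\tfrac{ij}4\,y_{-i}y_{-j}\bigr)+\sum_{l>0\text{ or }l<-k}l\,y_l\,\partial_{k+l}\Bigr)Z^\flat .
\]
Put $G=\sum_{l>0}l\,y_ly_{-l}$. Substituting $Z=e^GW$ in the first equation, or $Z^\flat=e^{G/2}W$ in the second, gives the same equation
\[
 \partial_kW=\hbar\Bigl(ck^2y_{-k}+ck\,\partial_k+{\sum}'\partial_i\partial_j+\sum_{l\neq-k}\sgn(k+l)\,|l|\,y_l\,\partial_{k+l}\Bigr)W .
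\]
Let $\sC(x)$ be the value of $\partial_{x_1}\cdots\partial_{x_n}\log W$ at $y=0$. It vanishes unless $\sum x_i=0$. In that case, for $k=x_1>0$ and $x'=(x_2,\dots,x_n)$,
\begin{equation}\label{eq:Crec}
\begin{split}
 \hbar^{-1}\sC(x)={}&ck^2\delta_{n,2}+ck\,\sC(x)+\sum_{s\ge2}\sgn(k+x_s)\,|x_s|\,\sC(k+x_s,x'\setminus x_s)\\
 &+{\sum}'\Bigl(\sC(i,j,x')+\sum_{U_1\sqcup U_2=\{2,\dots,n\}}\sC\bigl(i,(x_s)_{s\in U_1}\bigr)\,\sC\bigl(j,(x_s)_{s\in U_2}\bigr)\Bigr).
\end{split}
\end{equation}
This determines $\sC$ order by order, so the two series $W$ agree. It also shows that $\sC=\sum_{g\ge1/2}\hbar^\chi\sC_{g,n}$, where $\sC_{g,n}$ involves only $c^{2g},c^{2g-2},\dots$. So \eqref{eq:CbE} holds with $C_{g,n}=\alpha^g\sC_{g,n}\in\Q[b]$. On $\ff$ no proper subsum of the $x_i$ vanishes, so $v_L$ equals the corresponding derivative of $\log Z^\flat$. This proves the second claim.

The circular ensemble is symmetric under $x\mapsto-x$, so in \eqref{eq:Crec} we may take $k=\max|x_i|$. No sign is then negative. By induction $\sC_{g,n}$ has non-negative coefficients in $c$, and so does $\sC_{g,n}-ck\,\sC_{g-1/2,n}$. Since $\sum_{s\ge2}(k+x_s)=(n-2)k$, induction on $n$ gives $\sC_{1/2,n}=c\,(n-2)!\prod|x_i|$. Hence the coefficient of $c^{2g}$ in $\sC_{g,n}$ is at least the right-hand side of \eqref{eq:lower}. Finally, $b^{-2g}\alpha^gc^{2g-2s}=(\alpha/b^2)^s\ge0$.
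\end{proof}

\subsection{Leading terms: a proof of Theorems~\ref{thm:vol} and \ref{thm:walls}(3)}
Let $P$ be a polynomial of degree at most $d$. The degree-$d$ part of its restriction to any hyperplane $\{\Delta=e\}$ is the restriction of its degree-$d$ part to $\{\Delta=0\}$. We use this twice.

Let $K=\emptyset$. By Lemma~\ref{lem:v}(1) and Proposition~\ref{prop:CbE}, $C_{g,n}$ is a polynomial on $\ff$ with top-degree part $\alpha^gh_\chi$. By \eqref{eq:Q}, the part of $Q$ of degree $2g-1$ therefore equals $\frac12S_{g,n}$ on $\ff$. Multiplying by $2^{\chi-1}(\Delta/2)^{2\chi-1}/(2\chi-1)!$ gives the first formula. Rescaling $x$ in \eqref{eq:lower} gives $b^{-2g}S_{g,n}\ge(n-2)!\max_iL_i^{2g-1}>0$ on $\ff$.

Let $K\ne\emptyset$, and take the class in which all lengths are even. Then $\WC N_{g,n}=\binom{\Delta/2+m}{2m+1}Q$, where $\deg Q\le6g-7+2|K|$. This bound is the degree of $N_{g-1/2,|K|+1}$. By \eqref{eq:first} with $d=2$, the top part of $Q$ on $\ff$ is
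\[
 4b\,(m-1)!\,2^{1+m-\chi}\,V_{g-\frac12,|K|+1}(0,L_K),
\]
which gives the second formula.

To see that this coefficient does not vanish, put $\bar V_{g,n}=b^{-2g}V_{g,n}$. The volume recursion \cite[Theorem~3]{CGGO26}, which is the continuous analogue of \eqref{eq:rec}, has non-negative kernels. Written for $\bar V$, its coefficients and initial values are non-negative when $b\ge-1$. Keeping only the cross-cap term, we get for $\chi>1$
\[
 \bar V_{g,n}(L)\ge\frac12\int_0^{L_1}k\,(L_1-k)\,\bar V_{g-\frac12,n}(k,L')\,dk .
\]
We have $\bar V_{1/2,2}\ge L_1/4$. The volume $V_{0,n}$ has non-negative coefficients and contains the monomial $L_1^{2n-6}$ \cite{Kon92}. So for $n\ge2$ and $\chi>0$, induction gives $\bar V_{g,n}\ge\gamma_{g,n}L_1^{6g-6+2n}$ with $\gamma_{g,n}>0$. By symmetry, $\bar V_{g-1/2,|K|+1}(0,L_K)>0$.

Next we determine the regularity. The volumes are continuous by their recursion. Any two chambers whose closures contain a given point can be joined through facets whose closures contain it. Hence $V_{g,n}$ is $C^r$ if and only if every jump is divisible by $\Delta^{r+1}$. If $g=\frac12$ and $|K|=1$, the jump of $N_{g,n}$ has degree at most $2m-1$ and at least $2m$ linear factors, so it is zero. For $n=2$, and for $(g,n)=(\frac12,3)$, only walls with $K=\emptyset$ remain, and $r=2\chi-2$. In all other cases $\chi\ge3$ and there is a wall with $m=2$, so the smallest order is $5$. This proves Theorem~\ref{thm:vol}.

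In genus $0$ the count is independent of $b$, and has no walls by \cite{Nor10}. We have just seen that the jump vanishes for $(g,|K|)=(\frac12,1)$. In the remaining cases, \eqref{eq:Q} and \eqref{eq:first} have non-zero top-degree parts on every parity class. This proves Theorem~\ref{thm:walls}(3). \qed

\section{Even quasipolynomials}\label{sec:even}

We prove Theorem~\ref{thm:even} using the field $\hat A=A_{1/2}$, which satisfies $\hat A\sim\hat A$ by Proposition~\ref{prop:mirror}. Since $\sR1=1$,
\[
 \bigl\langle\hat A(z_1)\cdots\hat A(z_n)\bigr\rangle=\bigl\langle\sR^{1/2}A(z_1)\cdots A(z_n)1\bigr\rangle .
\]
For $\chi>0$, let $\hat w$ be the coefficient of $\hbar^\chi$ in the connected correlator, and define $g$ by $\chi=2g-2+n$. By Wick's theorem, $\hat w$ is the power series $2\alpha^{-g}\sum_L\widehat N_{g,n}(L)\prod_iL_iz_i^{L_i}$. At order $\hbar^0$ the cumulants are unchanged, and $\sR=1$ when $c=0$.

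\subsection{Polynomiality}
The function $\hat w$ is rational. As its expansion is a power series, it has no pole on $z_i=z_j$. It is invariant in each variable separately, so it has no pole on $z_iz_j=1$ for $i\neq j$ either. Thus its only poles are $z_i=\pm1$, and it vanishes at $z_i=0$ and $z_i=\infty$. By partial fractions and invariance, it is a linear combination of products $\prod_i\sum_{k>0}k^{2d_i+1}(\pm z_i)^k$. So $\widehat N_{g,n}$ is a polynomial in the $L_i^2$ on each parity class.

\subsection{Degree}
Put $z_i=\pm e^{-\lambda t_i}$ with distinct $t_i>0$, and let $\lambda\to0^+$. In the sum of Section~\ref{ssec:corr}, consider a block of size $s$ and order $\hbar^{\chi'}$ carrying $d$ derivatives. It is $O(\lambda^{-3\chi'-s-d})$. For $\chi'>0$ this follows from the degree of the counts, and for $\chi'=0$ it is explicit. Also $D^j\kappa=O(\lambda^{-2-j})$. By admissibility, the symbols $\kappa$, $D$ and $A$ in a monomial of $\hat A^{(r)}$ account for at most $\lambda^{-3r-1}$. Hence $\hat w=O(\lambda^{-3\chi-n})$. A product as above gives the polar term $\prod_i(\lambda t_i)^{-2d_i-2}$, so $2\sum d_i\le3\chi-n=6g-6+2n$.

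\subsection{Dependence on \texorpdfstring{$b$}{b}}\label{ssec:c}
Take a term of $\hat w$ in which the $n$ fields have total order $\hbar^r$ and contain $E$ factors $D^jA$, grouped into $s$ blocks. Connectedness gives $E\ge n+s-1$. The fields have degree at most $r+n-E$ in $c$, by the bound on levels. The blocks have degree at most $\chi-r+2s-E$. The total degree is therefore at most
\[
 \chi+n+2s-2E\le\chi-n+2=2g,
\]
and it has the parity of $2g$. So $\hat w=0$ if $g<0$, and otherwise $\widehat N_{g,n}$ has coefficients in $\Q[b]$. \qed

\appendix
\section{A discontinuity in genus two}\label{app}

\begin{proposition}
Let $(g,n)=(2,5)$ and $\Delta=L_1+L_2-L_3$, and take a parity class on which $\Delta$ is odd. At $b=-1$, the restriction of $\WC N_{2,5}$ to $\Delta=0$ is the constant $297/2^{24}$. In particular, this restriction is non-zero for all but finitely many $b$.
\end{proposition}

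\begin{proof}
At $b=-1$ we have $N_{2,5}=\frac12[c^4]\sN_{2,5}$, so we need the top power of $c$ in Theorem~\ref{thm:WC}. On $\fc_+$ we have $v_L=[[\tilde a_{-L_3},p_{L_1}],p_{L_2}]1$.

\emph{Reduction to functions.}
The count in Section~\ref{ssec:c} shows that the top power comes only from monomials of maximal level, and from terms in which fields and blocks form a tree. So we may solve \eqref{eq:iter} without contractions, treating $A$ as a function. The cumulant with $p_{L_4}$ and $p_{L_5}$ is then the coefficient of $\tau_4\tau_5$ after substituting for $A$ the series
\[
 \sA(z)=-\frac c2+\sum_{U\subset\{4,5\}}\ \prod_{j\in U}\tau_jL_j\sum_g\sum_{k>0}\hbar^{2g-1+|U|}\,k\,\sN^{\mathrm{top}}_{g,1+|U|}(k,L_U)\,z^k,\qquad\tau_4^2=\tau_5^2=0.
\]
Here $\sN^{\mathrm{top}}_{g,n}$ is the term in $c^{2g}$. Only $k\le\Delta<\min(L_4,L_5,|L_4-L_5|)$ matters, which is why the first term of \eqref{eq:state} is absent. We may therefore use for all $k$ the quasipolynomials valid in this range. Then $\sA$ is rational, with poles only at $z=\pm1$.

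The function $\Theta_+[\sA]$ is invariant. Up to order $\hbar$ this follows from the initial values. At higher orders, by \eqref{eq:recw} and \eqref{eq:Rj}, its coefficient of $z^k$ is a combination of differences $\psi_{L_j+k}-\psi_{L_j-k}$. In our range $L_j\pm k$ lie in the same chamber for $\Psi\in\mathcal P$, so these are odd quasipolynomials in $k$. By uniqueness, the solution of \eqref{eq:iter} is $\tilde\sA(z)=\sA(1/z)$.

\emph{The second variation.}
Put $\sigma=1-\hbar\kappa(A+\tilde A)$ and $\eta=\hbar\kappa/\sigma$. Equation \eqref{eq:iter} becomes $\tilde A=A+cD\log\sigma$. The commutator with $p_{L_i}$ is the variation $\delta_iA=\frac12L_iz^{-L_i}$. The variations $u_i=\delta_i\log\sigma$ and $u_{12}=\delta_1\delta_2\log\sigma$ satisfy
\[
 (\eta^{-1}+cD)u_i=-L_iz^{-L_i},\qquad(\eta^{-1}+cD)u_{12}=-\eta^{-1}u_1u_2 .
\]
Integrating by parts in $v_L=c\,[z^{-L_3}]Du_{12}$ gives $v_L=cL_1L_2L_3\,[z^\Delta]\,\eta^{-1}\phi_1\phi_2\phi_3$, where
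\[
 \phi_i=\sum_{s\ge0}\bigl(c\eta(L_i-D)\bigr)^s\eta\quad(i=1,2),\qquad\phi_3=\sum_{s\ge0}\bigl(c\eta(L_3+D)\bigr)^s\eta .
\]
Let $F$ be the coefficient of $\hbar^7\tau_4\tau_5$ in $\eta^{-1}\phi_1\phi_2\phi_3$ at $A=\sA$, divided by $L_4L_5$. The top part of $\WC\sN_{2,5}$ is $c\,[z^\Delta]F$. The function $F$ is rational and odd in $z$, has poles only at $\pm1$, and vanishes at $\infty$. So, with $z=e^t$, we have $[z^\Delta]F=-2\Res_{t=0}e^{-\Delta t}F\,dt$ for odd $\Delta>0$. We must evaluate this polynomial at $\Delta=0$.

\emph{The residue.}
Since $\tilde\sA(z)=\sA(1/z)$, the function $\eta$ is even in $t$. Terms with an even number of derivatives therefore have no residue, and terms with one derivative are exact. A term with $d$ derivatives and degree $e$ in $L_1,L_2,L_3$ has degree $2+d+e$ in $\eta$. Moreover,
\[
 \eta=\frac\hbar{4\sinh^2t}+O(\hbar^2),\qquad[\tau_j]\eta=O(\hbar^3),\qquad[\tau_4\tau_5]\eta=\hbar^3L_4L_5\,\frac{\cosh t}{16\sinh^6t}+O(\hbar^4).
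\]
So at order $\hbar^7$ only $d=3$, $e=0$ is left. With $\eta_s=(\eta D)^s\eta$, this term is
\[
 c^3\eta^{-1}\bigl(\eta_1^3-2\eta\eta_1\eta_2-\eta^2\eta_3\bigr)=c^3\eta^2(D\eta)^3-c^3D(\eta^2\eta_2).
\]
The variational derivative of $\eta^2(D\eta)^3$ is $-4\eta(D\eta)^3-6\eta^2\,D\eta\,D^2\eta$. Using $\Res_{t=0}\sinh^{-2s-1}t\,dt=\binom{-1/2}s$, we find
\[
 \Res_{t=0}F\,dt=\frac{c^3}{4^6}\Res_{t=0}\Bigl(\frac{104}{\sinh^{17}t}+\frac{184}{\sinh^{15}t}+\frac{80}{\sinh^{13}t}\Bigr)dt=-\frac{297\,c^3}{2^{24}} .
\]
Hence $\frac12[c^4]\WC\sN_{2,5}=297/2^{24}$ on $\Delta=0$.
\end{proof}

\end{document}
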